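\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep,topsep=2pt,leftmargin=*}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\vstar}{v^{\star}}
\newcommand{\Hist}{\mathcal{H}}

\title{A Short Proof of Robustness\\ for Pseudo-Markets with Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banerjee, Fikioris and Tardos showed how to share, without money, a resource that agents need for several consecutive rounds. In their first-price auction with artificial credits and a reserve price, each agent can secure half of her \emph{ideal utility}, whatever the others do.

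We prove this theorem in half a page, for the same mechanism and the same bidding policy. The idea is to measure the agent's utility against the time she controls instead of the credits she spends. The argument then needs only a count of rounds and one variance, and uses no tail inequality. It also gives their sharper multi-item theorem, with an explicit error term that does not depend on the agent's values. A similar count proves the matching impossibility result.
\end{abstract}

\section{Introduction}

This paper aims to give an elementary explanation of why pseudo-markets protect the users of a reusable public resource. Think of research groups that bid for a telescope with artificial credits. A group that wants a guarantee against arbitrary rivals can lose an observation in three ways:
\begin{itemize}
\item \emph{Competition:} a rival outbids it, or has already booked the telescope.
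\item \emph{Its own bookings:} a new opportunity arrives while an earlier observation is still running.
\item \emph{Its budget:} a burst of demand uses up its credits early.
\end{itemize}
Banerjee, Fikioris and Tardos~\cite{BFT23} proved that, under a suitable reserve price, the group still obtains half of the utility it would get from its fair share of an uncontested telescope. Their analysis pays for all three losses. Our starting point is that the second needs no analysis, because the benchmark suffers it too. With the right measure of time, it cancels exactly.

\subsection{Overview of the result and the technique}

Consider an agent with fair share $\alpha$ whose demands last at most $\kmax$ rounds. Let $\vstar$ be her ideal utility, and let $\beta\le\alpha$ be the fraction of rounds she uses to attain it. The main theorem of~\cite[Theorem~5.2]{BFT23} says that, over $T$ rounds with reserve price $r\ge1$, a fixed-bid policy earns her an expected utility of at least
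\begin{equation}\label{eq:original}
\vstar T\left(\min\left\{\frac1r,\,1-\frac1r\right\}-\frac1\beta\,O\!\left(\frac{\kmax}{\sqrt T}\right)\right).
\end{equation}
Their Theorem~7.2 replaces $1-1/r$ by $1-(1-\alpha)/r$ and allows several identical items.

The original proof relates utility to payment and then bounds the payment from below. It counts the rounds inside the agent's own reservations as blocked, builds a submartingale from the unblocked rounds, and applies the Azuma--Hoeffding inequality. The sharper theorem must win those rounds back, which takes a second martingale, a second tail bound and a union bound.

We give the agent a \emph{clock} instead. Whenever the item is hers for the taking, the clock advances by the length of her reservation, or by one if she passes. The ideal utility is precisely utility per unit of this clock, so her expected utility is at least $\vstar$ times its expected final reading. That reading is large for one of two reasons. If her credits last, the clock stops only in rounds that her rivals pay for. If they run out, the clock must have run for long, since she spends $r\beta$ credits per unit of clock time on average. This gives the following results.
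\begin{itemize}
\item Theorem~\ref{thm:main} proves~\eqref{eq:original} directly with the sharper constant. Its relative error is at most $2\sqrt{\kmax/(\alpha T)}$, which does not deteriorate as $\beta\to0$.
\item Theorem~\ref{thm:hard} reproves that no mechanism beats $1/2$. It also shows that, for each fixed number of agents with equal shares $\alpha$, the factor $1/(2-\alpha)$ is optimal as $\kmax$ grows.
\item Theorem~\ref{thm:multi} covers several items, with the same proof as for one.
\end{itemize}
We use no result of~\cite{BFT23}.

\subsection{Outline}

Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:setting} and~\ref{sec:ideal} describe the model and the benchmark. Section~\ref{sec:guarantee} contains the main proof, Section~\ref{sec:hard} the impossibility result, and Section~\ref{sec:multi} the extension to several items.

\section{Related Literature}\label{sec:related}

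Gorokh, Banerjee and Iyer~\cite{GBI21} introduced the ideal utility and proved the factor $1/2$ for single-round demands. In that case, better factors are now known through randomized bids~\cite{LHF25}, competitive subsidies~\cite{LFBT26} and budget-dependent bids~\cite{Cso26}. Lin et al.~\cite{LOF26} treat single-round jobs that can wait in a queue. These results do not cover multi-round reservations.

The reusable-resource model, the mechanism, the bidding policy and the hard instance used here all come from~\cite{BFT23}. Fikioris, Banerjee and Tardos~\cite{FBT25} obtain the factor $1/2$ for reusable resources under a different mechanism, dynamic max-min fairness. For the pseudo-market, the only earlier proofs we know are the two in~\cite{BFT23}.

Our proof keeps two ideas of~\cite{BFT23}: the reserve price limits how many rounds the rivals can block, and the rivals cannot aim at the agent's best demands. Defining blocking by what \emph{would} happen if she bid is emphasized in~\cite{FBT25}. The probabilistic steps are classical and are proved where they are used. They are the renewal-reward formula, the computation behind Wald's identities~\cite{Wal44} (applied to budgeted bidding in, for example,~\cite{GLL22}), and the Bhatia--Davis variance bound~\cite{BD00}. Our contribution is the accounting by the agent's clock, which makes these steps sufficient.

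\section{Reusable Resources and Pseudo-Markets: The Setting}\label{sec:setting}

\subsection{Sharing a single item}

One item is shared by $n$ agents over $T$ rounds. Agent $i$ has a fair share $\alpha_i>0$, with $\sum_i\alpha_i=1$. In each round $t$ she draws a type $(V_i[t],K_i[t])$ from her own distribution, independently across agents and rounds. The value $V_i[t]$ is nonnegative with finite mean, and $K_i[t]\in\{1,\dots,\kmax\}$. If the item is committed to her for $K_i[t]$ rounds starting at $t$, she gains $V_i[t]K_i[t]$. Otherwise the demand is lost. Commitments cannot be revoked. As in~\cite{BFT23}, utility is credited when the commitment is made (see also Remark~\ref{rem:horizon}).

\subsection{The artificial currency mechanism}

The \emph{First-Price Pseudo-Auction with Multi-Round Reserves} gives agent $i$ a budget of $\alpha_iT$ credits and fixes a reserve price $r$. Whenever the item is available, each agent may name a duration and a per-round bid. The bid is valid if she can afford it for the whole duration, and if it is at least $r$ whenever the duration exceeds one. The highest valid per-round bid wins. The winner holds the item for her duration and pays her bid times that duration.

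Bids are sealed, and ties are resolved by a priority order on the agents that may change arbitrarily from round to round. Formally, fix an agent. Let $\Hist_t$ consist of everything that happened before round $t$, together with the other agents' bids and the priority order in round $t$. Then
\begin{equation}\label{eq:sealed}
\text{her type and her private coins in round $t$ are independent of $\Hist_t$.}
\end{equation}
The others may collude, randomize and observe all her past types. The proof in~\cite{BFT23} likewise takes winning to be independent of the agent's type given that she bids. Appendix~\ref{app:ties} shows that~\eqref{eq:original} is false if ties may depend on her requested duration.

\section{The Benchmark: Ideal Utility}\label{sec:ideal}

From now on we fix one agent and drop the index $i$. A \emph{request policy} assigns to each type a probability of requesting the item for that type's duration.

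\begin{definition}[Ideal utility~\cite{BFT23}]
Let the agent be alone for infinitely many rounds, applying a request policy whenever the item is available. Her \emph{ideal utility} $\vstar$ is the largest long-run utility per round among policies that hold the item in at most an $\alpha$ fraction of the rounds. We fix an optimal policy and write $\beta\le\alpha$ for the fraction that it uses.
\end{definition}

Draw a type $(V,K)$ and apply this policy. Let $X=K$ if it requests the item and $X=0$ otherwise, and put
\[
D=\max\{X,1\}.
\]
Thus $X$ is the number of rounds she asks for, and $D$ is the number of rounds that the decision takes up.

\begin{lemma}\label{lem:rates}
$\E[VX]=\vstar\,\E[D]$ and $\E[X]=\beta\,\E[D]$.
\end{lemma}

\begin{proof}
When the agent is alone, we may draw her types only in rounds where the item is available. After $m$ draws, her utility, the rounds she has reserved and the elapsed time are sums of $m$ independent copies of $VX$, $X$ and $D$, respectively. Every horizon is within $\kmax$ of one of these elapsed times. By the law of large numbers, $\vstar=\E[VX]/\E[D]$ and $\beta=\E[X]/\E[D]$.
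\end{proof}

\section{A Single Reusable Resource: The Robustness Guarantee}\label{sec:guarantee}

We analyze the policy of~\cite{BFT23} without any change.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Robust Bidding Policy.} In each round $t$, apply the optimal request policy to $(V[t],K[t])$ with fresh coins. If it requests the item, the item is available, and at least $rK[t]$ credits remain, bid $r$ per round for $K[t]$ rounds. Otherwise do not bid.}}
\end{center}

Let $X[t]$ and $D[t]$ be the round-$t$ copies of $X$ and $D$. They are defined in every round, whether or not the agent is able to bid. Let $U$ be her total utility, and set
\[
\rho=\min\left\{\frac1r,\;1-\frac{1-\alpha}{r}\right\}.
\]

\begin{theorem}\label{thm:main}
For every reserve price $r\ge1$ and every behavior of the other agents, the Robust Bidding Policy gives
\[
\E[U]\;\ge\;\vstar T\left(\rho-\sqrt{\frac{\kmax}{\alpha T}}-\frac{\kmax}{\alpha T}\right).
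\]
\end{theorem}

\begin{remark}\label{rem:implies}
This implies~\eqref{eq:original}. Put $\varepsilon=\sqrt{\kmax/(\alpha T)}$. Then $\E[U]\ge\vstar T(\rho-2\varepsilon)$, by the theorem if $\varepsilon\le1$ and trivially otherwise. Moreover $\rho\ge\min\{1/r,1-1/r\}$, and $\varepsilon\le\kmax/(\beta\sqrt T)$ because $\beta\le\alpha$ and $\beta\le1\le\kmax$. The reserve $r=2$ gives $\rho=1/2$, and $r=2-\alpha$ gives $\rho=1/(2-\alpha)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call round $t$ a \emph{turn} if the agent holds no reservation from an earlier round, has at least $r\kmax$ credits, and would win if she bid $r$. The indicator $I[t]$ of this event is determined by $\Hist_t$, so by~\eqref{eq:sealed} it is independent of $(V[t],X[t],D[t])$. In a turn she buys exactly $X[t]$ rounds. Define her \emph{clock} $C$ and the number $S$ of rounds bought in turns by
\[
C=\sum_{t=1}^T I[t]D[t],\qquad S=\sum_{t=1}^T I[t]X[t].
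\]

\emph{Utility follows the clock.} By independence and Lemma~\ref{lem:rates},
\begin{equation}\label{eq:utility}
\E[U]\;\ge\;\sum_t\E\big[I[t]\big]\,\E[VX]\;=\;\vstar\sum_t\E\big[I[t]\big]\,\E[D]\;=\;\vstar\,\E[C].
\end{equation}

\emph{Purchases follow the clock.} We have $S-\beta C=\sum_tI[t]Z[t]$, where $Z[t]=X[t]-\beta D[t]$ has mean zero by Lemma~\ref{lem:rates} and lies in $[-\beta,\kmax]$. Taking expectations in $(Z[t]+\beta)(\kmax-Z[t])\ge0$ gives $\E[Z[t]^2]\le\beta\kmax\le\alpha\kmax$. When we square the sum, the cross terms have mean zero, since $Z[t]$ is independent of $I[s]Z[s]I[t]$ for $s<t$. Hence
\begin{equation}\label{eq:variance}
\E|S-\beta C|\;\le\;\sqrt{\E[(S-\beta C)^2]}\;\le\;\sqrt{\alpha\kmax T}.
\end{equation}

\emph{The clock runs for long.} We claim that on every sample path,
\begin{equation}\label{eq:clock}
C\;\ge\;\rho T-\frac{\kmax+|S-\beta C|}{\alpha}.
\end{equation}
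Suppose first that her budget is never below $r\kmax$. Her turns and the reservations made in them cover at most $C$ rounds. In every other round a rival has either reserved the item earlier or beaten a bid of $r$, and so pays at least $r$ for that round. The rivals have $(1-\alpha)T$ credits in total, so $C\ge T-(1-\alpha)T/r\ge\rho T$.

Suppose instead that her budget is below $r\kmax$ at some point. Until then she buys only in turns, so $rS>\alpha T-r\kmax$. Therefore
\[
\alpha C\;\ge\;\beta C\;\ge\;S-|S-\beta C|\;\ge\;\alpha\rho T-\kmax-|S-\beta C|.
\]
This proves~\eqref{eq:clock}. Taking its expectation and applying~\eqref{eq:utility} and~\eqref{eq:variance} gives the theorem.
\end{proof}

\begin{remark}\label{rem:horizon}
The bound also holds if a reservation that runs past round $T$ is worthless. Apply the proof to the rounds $t\le T-\kmax$ only. The first case of~\eqref{eq:clock} then loses $\kmax\le\kmax/\alpha$, which~\eqref{eq:clock} already allows.
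\end{remark}

\begin{remark}
The loss of order $\sqrt T$ from~\eqref{eq:variance} cannot be avoided. Fix $\alpha\in(0,1)$ and take $K=1$, $V\sim\mathrm{Bernoulli}(\alpha)$ and $r=2-\alpha$. A single rival who wins ties can buy all but the last $\lceil T/r\rceil$ rounds. The agent's utility is then at most $\min\{\mathrm{Binomial}(\lceil T/r\rceil,\alpha),\,\alpha T/r\}$. By the central limit theorem, this has mean $\vstar\rho T-\Theta(\sqrt T)$.
\end{remark}

\section{Impossibility Result for a Single Resource}\label{sec:hard}

Counting time in the same way bounds what any mechanism can achieve on the instance of~\cite[Theorem~6.1]{BFT23}. The mechanism may see all current and past types, but no future ones.

\begin{theorem}\label{thm:hard}
For all $n,k\ge2$ there is an instance with $n$ identical agents, fair shares $1/n$ and $\kmax=k$, in which every mechanism leaves some agent with expected utility at most
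\[
\frac{\vstar\,(T+k)}{1+(1-1/n)(1-1/k)}.
\]
\end{theorem}

For $n\to\infty$ and $T\ge k^2$, this is the bound $\vstar T\,(1/2+O(1/k))$ of~\cite{BFT23}. For fixed $n$, as $k$ and $T/k$ grow, the fraction of ideal utility tends to $1/(2-1/n)$. This matches Remark~\ref{rem:implies}.

\begin{proof}
Each type is $(1,k)$ with probability $p=1/(k(n-1)+1)$, and $(0,1)$ otherwise. An agent who requests exactly the valuable demands has $\E[VX]=\E[X]=pk$ and $\E[D]=1+p(k-1)=npk$. Her utility rate and her utilization are thus both $1/n$. Values are at most $1$, so $\vstar=1/n$.

Fix a mechanism. Let $A$ be the number of rounds that start with the item available, and let $N$ be the number of valuable demands served. Availability is independent of the current types, and a round contains a valuable demand with probability at most $np$. Hence $\E[N]\le np\,\E[A]$. Each of the $N$ demands makes the next $k-1$ rounds unavailable, and only the last can run past $T$, so $A+(k-1)N\le T+k$. Together,
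\[
T+k\;\ge\;\Big(\frac1{np}+k-1\Big)\E[N]\;=\;\Big(1+\big(1-\tfrac1n\big)\big(1-\tfrac1k\big)\Big)\E[kN].
\]
The total utility is $kN$, and some agent receives at most a fraction $1/n=\vstar$ of its expectation.
\end{proof}

\section{Generalization to Several Items}\label{sec:multi}

In the multi-item model of~\cite{BFT23} there are $L$ identical items, and agent $i$ has $\alpha_iLT$ credits. When $m$ items are available, the $m$ highest valid bids win one each. The ideal utility now allows the agent to hold an item in up to an $\alpha L$ fraction of the rounds, so $\beta\le\min\{\alpha L,1\}$. She uses one item at a time, and the Robust Bidding Policy does not bid while she holds one.

\begin{theorem}\label{thm:multi}
With $L$ items, for every $r\ge1$ and every behavior of the other agents, the Robust Bidding Policy gives
\[
\E[U]\;\ge\;\vstar T\left(\rho-\sqrt{\frac{\kmax}{\alpha LT}}-\frac{\kmax}{\alpha LT}\right),
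\qquad\text{where }\rho=\min\left\{\frac1r,\;1-\frac{1-\alpha}r\right\}.
\]
\end{theorem}

As in Remark~\ref{rem:implies}, this implies~\cite[Theorem~7.2]{BFT23}.

\begin{proof}
If the agent holds no item and a bid of $r$ would not win one, then rivals hold all $L$ items in that round and pay at least $r$ for each. They have $(1-\alpha)LT$ credits, so there are again at most $(1-\alpha)T/r$ such rounds. Apart from this count, the proof of Theorem~\ref{thm:main} uses $\alpha$ only through the budget $\alpha T$ and the inequality $\beta\le\alpha$. Both now hold with $\alpha L$ in place of $\alpha$.
\end{proof}

\appendix

\section{Tie-Breaking in Section~\ref{sec:setting}}\label{app:ties}

This example is not used in the proofs. It shows that the tie-breaking convention of Section~\ref{sec:setting} is needed for~\eqref{eq:original} itself.

Let $\alpha=3/5$ and $r=2$. Let the agent's type be $(2,1)$, $(1,2)$ or $(0,1)$ with probabilities $1/4$, $1/4$ and $1/2$. Suppose she draws and requests the first two types with probabilities $x_1,x_2\le1/4$. Her utility rate when alone is $(2x_1+2x_2)/(1+x_2)$, which increases in both variables. At $x_1=x_2=1/4$ these two types use exactly her share $3/5$. So she requests precisely these types, $\vstar=4/5$, and~\eqref{eq:original} promises $2T/5-o(T)$.

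Now let a single rival bid $2$ for one round in every auction for as long as he can, and let the agent win a tie only when she asks for two rounds. The following counts hold up to $o(T)$ by the law of large numbers. The rival wins $T/5$ auctions. Meanwhile the agent wins $T/15$ auctions, all with type $(1,2)$, which earn $2T/15$ and cost $4T/15$. Her remaining $T/3$ credits buy at most $T/6$ rounds, at an average value of $\E[VX]/\E[X]=4/3$. Her total is at most $2T/15+2T/9=16T/45$, which is less than $2T/5$.

\end{document}
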